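# Dimension, Bose distance and minimum distance of narrow-sense BCH codes of length (q^m−1)/λ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let q be a power of the prime p, let λ divide q−1, and let n = (q^m−1)/λ. For every designed distance δ, we give a closed formula for the dimension of the narrow-sense BCH code of length n and an explicit rule for its Bose distance. For general λ these were known only for δ up to about n^{2/3} and for special families. We also prove that the true minimum distance d equals δ whenever p ∤ δ, δ ≥ 11p and q^m ≥ (λδ)^{5δ}. This is a nonbinary and nonprimitive analogue of Farr's theorem. It implies that, for fixed q, d/δ → 1 whenever δ → ∞ and δ/n → 0.

## 1. Introduction

Let q be a power of a prime p. Let m ≥ 2, Q = q^m, K = F_Q and Q−1 = λn. Let H ⊂ K^* be the group of λ-th powers, which has order n. For 2 ≤ δ ≤ n, the narrow-sense BCH code of designed distance δ is

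$$C_\delta=\Big\{c:H\to\mathbb F_q \;:\; \sum_{x\in H}c(x)x^j=0 \text{ for } 1\le j<\delta\Big\}.$$

Its Bose distance d_B is the largest δ′ ≤ n with C_{δ′} = C_δ. By the BCH bound, its minimum distance satisfies d ≥ d_B ≥ δ.

### Previous results

**Dimension and Bose distance.** For λ = 1, Berlekamp [1] gave a recurrence for the dimension at every δ. For general λ | q−1, the main theorem of Zhu, Sun and Kai [20] gives the dimension for

$$\delta\le (q^{\lceil (m+1)/2\rceil}-1)/\lambda+1.$$

The best general result I know is that of Zheng, Sze and Huang [19]. For m ≥ 4 they give the dimension for

$$\delta\le (q^{\lfloor(2m-1)/3\rfloor+1}-1)/\lambda+1,$$

and the Bose distance in the same range without its endpoint. Beyond this range, special families are known; see [14] and the table in [19].

**Minimum distance.** For binary primitive codes, Farr proved that d = δ = 2t+1 if m > 1 + log₂((t+1)!); see [12, p. 259]. Berlekamp [2] determined the asymptotic distance of long binary primitive codes.

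For nonbinary codes, d = δ is known for many families, most recently [5, 14, 16, 17, 18]; a list up to December 2026 is in [16, §1.3]. These families require δ of a special form, or a divisibility condition on m. The general upper bound recorded in [16] is d ≤ qδ−1, for primitive codes.

### New results

Put D = λ(n−δ) and write D in base q as a word D₁D₂…D_m, most significant digit first. Define:

- h is the least i ∈ {1,…,m} that minimizes ⌊D/q^{m−i}⌋/(q^i−1);
- u = D₁…D_h and s = D₁+⋯+D_h;
- ℓ_t = min{i : D₁+⋯+D_i > t} for 0 ≤ t < s, and ℓ_s = h.

**Theorem 1 (dimension).** Let λ | q−1. For every 2 ≤ δ ≤ n,

$$\dim C_\delta=m\sum\frac{(r_0+\dots+r_s-1)!}{r_0!\cdots r_s!},\tag{1}$$

where the sum is over all integers r₀,…,r_s ≥ 0 with Σ ℓ_t r_t = m and λ | Σ t r_t. Equivalently,

$$\dim C_\delta=\frac1\lambda\sum_{\omega\in\mathbb C,\ \omega^\lambda=1}\pi_m(\omega),\tag{2}$$

where π_m(ω) is the sum of the m-th powers of the roots of $X^h-\sum_{t=0}^s\omega^tX^{h-\ell_t}$.

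Newton's identities evaluate (2) with O(m²) ring operations in Z[y]/(y^λ−1).

For any nonempty word v, let |v| be its length and s(v) its digit sum. Define ℓ_t(v) from v as ℓ_t was defined from u, and put ρ(v) = max_t t/ℓ_t(v). Call v *feasible* if |v| ≤ m and

$$(-s(v) \bmod \lambda)\le \rho(v)\,(m-|v|).$$

Write v^∞ = vvv… = a₁a₂…. A *truncation* of v^∞ is a word a₁…a_{i−1}c with 0 ≤ c < a_i.

**Theorem 2 (Bose distance).** Let λ | q−1 and 2 ≤ δ ≤ n. Start with v = u and repeat the following step.

> If |v| divides m and λ divides s(v)m/|v|, stop. Otherwise replace v by the feasible truncation of v^∞ with the largest digit sum.

The process stops after at most m replacements. If E is the integer with base-q word v^{m/|v|}, then d_B = n − E/λ.

**Theorem 3 (minimum distance).** Let λ be any divisor of q^m−1. If

$$p\nmid\delta,\qquad \delta\ge 11p,\qquad q^m\ge(\lambda\delta)^{5\delta},$$

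then d(C_δ) = δ.

If p | δ and δ+1 satisfies these hypotheses, then d(C_δ) ≤ δ+1, because C_{δ+1} ⊂ C_δ. The two codes coincide when q | δ. So for prime q we obtain d = d_B for all δ from 11p up to order log n/log log n, with q and λ fixed. The threshold 11p has the right order in p (Remark 9).

Theorem 3 also proves the conjecture of Ding, Du and Zhou [7, Conjecture 2] that d = d_B for λ = 1 and δ = q^t+1, whenever δ ≥ 11p and m ≥ 5δ log_q δ. The cases in [5, 17] impose divisibility conditions on m.

**Theorem 4 (large designed distances).** Let λ | q−1.

(a) Let δ₀ satisfy the hypotheses of Theorem 3, let 0 ≤ j ≤ m−δ₀, and put δ_j = (q^j(λδ₀+1)−1)/λ. Then d(C_{δ_j}) = δ_j.

(b) Let T > 12pq be an integer with (λT)^{5T} ≤ q^m. For every δ with 11p ≤ δ ≤ q^{m−T},

$$\delta\le d(C_\delta)\le\delta+\max\{1,\ 2q\delta/(T-1)\}.$$

In particular, for fixed q, d/δ → 1 whenever δ → ∞ and δ/n → 0.

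Theorems 1 and 2 settle the dimension and Bose distance of these codes completely. The exact minimum distance for all δ remains open.

**Sources of ideas.** The block decomposition in Section 2 goes back to Parry [13] and Berlekamp [1], and for λ = 1 Theorem 1 is a form of Berlekamp's result. Related algorithms for counting necklaces appear in [8, 11]. Lemma 7 is a classical property of Christoffel words. The partial-fraction criterion in Section 4 is the one used in [5, 17]. Cohen [6] applied Galois-theoretic methods to binary BCH codes. Section 5 adapts the lifting of Kasami and Lin [10] and the strategy of [2].

## 2. The dimension

Words have digits in {0,…,q−1} and are compared lexicographically. We identify a word of length m with the integer it represents.

Represent the residues modulo n by i = 1,…,n, and attach to i the m-digit word of λ(n−i). Multiplying i by q rotates this word. The residue i lies in the defining set of C_δ exactly when some rotation exceeds D. Put

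$$\mathcal W=\{w\text{ of length }m:\ \lambda\mid w\text{ and every rotation of }w\text{ is}\le D\}.$$

It follows that

$$\dim C_\delta=|\mathcal W|,\qquad d_B=n-(\max\mathcal W)/\lambda.\tag{3}$$

A *necklace* is a word that is at least as large as all its rotations. A nonempty word is *Lyndon* if each proper nonempty suffix is strictly smaller than the prefix of the same length. These are the usual notions with the order reversed. If v is Lyndon, every shift of v^∞ is at most v^∞, with equality only for shifts by multiples of |v|.

A two-sided infinite word is *v-admissible* if all its right tails are at most v^∞. A finite word is v-admissible if its two-sided periodic extension is. We will repeatedly use the following fact, proved by cutting a tail into pieces of length |v|:

(∗) If every subword of length |v| of an infinite word is at most v, then every right tail is at most v^∞.

**Lemma 5.** The word u is Lyndon. A word of length m has all its rotations at most D if and only if it is u-admissible.

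*Proof.* The number ⌊D/q^{m−i}⌋/(q^i−1) has base-q expansion (D₁…D_i)^∞. So u is the shortest prefix v of D that minimizes v^∞. Put a = u^∞, and let a^{(i)} be its shift by i places.

Let 0 < i < h and v = D₁…D_i. If a^{(i)} ≥ a, then a = va^{(i)} ≥ va. Iterating gives a ≥ v^∞, contrary to the choice of u. Hence a^{(i)} < a.

Now let y be a suffix of u of length j, with 0 < j < h. Then ya = a^{(h−j)} < a = D₁…D_j a^{(j)}. So y ≤ D₁…D_j, and equality would give a < a^{(j)}, which is false. Thus u is Lyndon.

If all rotations of w are at most D, then all cyclic subwords of w of length h are at most u, and (∗) applies. The converse follows from u^∞ ≤ D^∞. ∎

Let v be Lyndon. Its *blocks* are v itself and the truncations of v^∞ of length at most |v|. No block is a prefix of another. In increasing order the blocks are b₀,…,b_{s(v)} = v, and b_t has digit sum t and length ℓ_t(v).

**Lemma 6.** Let v be Lyndon.

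(a) Every truncation of v^∞ is Lyndon.

(b) A two-sided word is v-admissible if and only if it is a concatenation of blocks. This factorization is unique, and every occurrence of v is one of its factors.

*Proof.* Write a = v^∞.

(a) For 0 < j < i and c < a_i we have

$$a_{j+1}\dots a_{i-1}c<a_{j+1}\dots a_i\le a_1\dots a_{i-j}.$$

(b) Every block is Lyndon. So a proper nonempty suffix of a block is smaller than the prefix of v of the same length, and therefore begins with a block. Removing that block and repeating shows that *every suffix of a block is a concatenation of blocks*.

Hence every right tail of a concatenation of blocks is again such a concatenation. Looking at its first block different from v, if there is one, shows that it is at most a.

Conversely, let x be v-admissible. At each position i exactly one block begins; call its interval of positions I_i. If j ∈ I_i, the suffix property gives I_j ⊂ I_i. So these intervals are nested or disjoint. Their lengths are bounded, so the maximal ones partition Z and give a factorization.

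In any factorization, each I_j lies in the factor containing j. Thus the factors are exactly the maximal intervals, which proves uniqueness. An occurrence of v has the greatest possible length, so it is maximal. ∎

**Proof of Theorem 1.** By Lemmas 5 and 6, the periodic extension of each w ∈ 𝒲 has a unique factorization into blocks of u. By uniqueness, the factorization is invariant under translation by m.

Suppose it has r factors per period, and mark one of them. The marked object is equivalent to a position modulo m together with a sequence of r blocks of total length m. Since λ | q^m−1, divisibility by λ is invariant under rotation. Therefore

$$|\mathcal W|=\sum_{r=1}^m\frac mr\,\#\Big\{(t_1,\dots,t_r):\ \sum_i\ell_{t_i}=m,\ \ \lambda\mid b_{t_1}b_{t_2}\dots b_{t_r}\Big\},\tag{4}$$

where the concatenation is read as an integer. Formula (4) holds for every λ | q^m−1.

If λ | q−1, an integer is congruent to its digit sum modulo λ. The last condition then becomes λ | t₁+⋯+t_r. Grouping the sequences by the multiplicities r_t gives (1).

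For (2), compare the coefficients of z^m in

$$\sum_{j\ge1}\pi_j(\omega)\frac{z^j}{j}=-\log\Big(1-\sum_t\omega^tz^{\ell_t}\Big)=\sum_{r\ge1}\frac1r\Big(\sum_t\omega^tz^{\ell_t}\Big)^r,$$

and average over ω. ∎

**Example.** Let λ = 2 and δ = (q^m−q^{m−1}−q^{m−1−i}−1)/2, with 1 ≤ i < m/2. Then u = D and (ℓ₀,ℓ₁,ℓ₂) = (1, i+1, m). So

$$\dim C_\delta=1+m+\sum_{\substack{2\le r\le m/(i+1)\\ r\text{ even}}}\frac mr\binom{m-ri-1}{r-1}.$$

For odd m, the two largest values of i give the dimensions m+1 and 2m+1 found in [20].

## 3. The Bose distance

In this section λ | q−1. For a rational α ∈ [0,q−1], let γ(α) be the periodic word whose i-th digit is ⌈iα⌉−⌈(i−1)α⌉.

**Lemma 7.** Every shift of γ(α) is at most γ(α). Every periodic word x with mean digit at least α has a shift that is at least γ(α).

*Proof.* The first i digits of γ(α) sum to ⌈iα⌉, and any i consecutive digits sum to at most ⌈iα⌉. Choose j ≥ 0 minimizing x₁+⋯+x_j−jα. Then x_{j+1}+⋯+x_{j+i} ≥ ⌈iα⌉ for all i. An inequality between all partial sums implies the same lexicographic inequality, so both claims follow. ∎

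**Lemma 8.** A Lyndon word v is feasible if and only if it is a prefix of a necklace of length m whose digit sum is divisible by λ.

*Proof.* Let w be such a necklace. By (∗) it is v-admissible. By Lemma 6(b), w = vy with y a concatenation of blocks of v. Then s(y) ≤ ρ(v)|y| and s(y) ≡ −s(v) mod λ. So v is feasible.

Conversely, let v be feasible, and put e = (−s(v) mod λ) and L = m−|v|. If L = 0, take v itself. Otherwise choose t with t/ℓ_t(v) = ρ(v) ≥ e/L.

The word b_t is v-admissible. By Lemma 7, every shift of γ(e/L) is at most some shift of b_t^∞, hence at most v^∞. The word γ(e/L) has period L. So by Lemma 6(b) there is a concatenation y of blocks with length L and digit sum e.

Then vy is v-admissible, and its digit sum is divisible by λ. Its largest rotation lies between vy and the length-m prefix of v^∞, so it begins with v. ∎

**Proof of Theorem 2.** Let E = max 𝒲, which is a necklace. We show that throughout the process v is Lyndon and

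$$E^\infty\le v^\infty\le D^\infty.\tag{5}$$

This holds at the start by Lemma 5. If the process stops, v^{m/|v|} is a necklace in 𝒲 that is at least E. So it equals E, and (3) gives d_B.

Suppose the process does not stop at v, and put a = v^∞. The least period of a is |v|, so E^∞ = a would force the stopping condition. Hence E^∞ < a. Also E ≠ a₁…a_m, since otherwise (∗) would give a ≤ E^∞. So E begins with a truncation v′ of a. It is Lyndon by Lemma 6(a) and feasible by Lemma 8.

By Lemma 8, any feasible truncation v″ begins a necklace w of length m with λ | w. We have w < a₁…a_m ≤ D, so w ∈ 𝒲 and w ≤ E. Hence v″ ≤ v′. Truncations are ordered lexicographically exactly as they are by digit sum, so the process selects v′. By (∗), E^∞ ≤ v′^∞ < a, and (5) is preserved.

After the first replacement, v is a prefix of E. From then on E agrees with v^∞ in its first |v| digits, so each replacement strictly increases |v|. Thus there are at most m replacements. ∎

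**Example.** Take q = 4, m = 4, λ = 3 and δ = 25, so n = 85. In base 4, D = 2310 and u = 2, which gives dimension 27. One replacement gives v = 2220. So d_B = 85 − 168/3 = 29.

Lemma 7 also shows that the first m digits of γ(λ/m) form the smallest nonzero necklace of length m divisible by λ. Hence, for every λ | q−1, the largest q-cyclotomic coset leader modulo n is

$$\frac1\lambda\Big(q^m-1-\sum_{t=0}^{\lambda-1}q^{\,m-1-\lfloor tm/\lambda\rfloor}\Big),$$

and its coset has size m/gcd(m,λ). This contains the cases λ = 2 of [20] and λ = q−1 of [15].

## 4. Proof of Theorem 3

We use three published results.

- **Weil's bound.** Let y₁,…,y_r ∈ K be distinct, and let χ₁,…,χ_r be nontrivial multiplicative characters. Then |Σ_{t∈K} Π_i χ_i(t+y_i)| ≤ (r−1)√Q.
- **Multiple transitivity.** A 6-transitive subgroup of S_N contains A_N. This follows from the classification of finite simple groups [4].
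- **Cafure–Matera** [3, Theorem 7.1]. Let V be an absolutely irreducible affine K-variety of dimension k > 0 and degree at most Δ. If Q > 2(k+1)Δ², then
$$\big|\#V(K)-Q^k\big|\le\Delta^2Q^{k-1/2}+5\Delta^{13/3}Q^{k-1}.$$

It suffices to find a set A with 0 ∈ A ⊂ H∪{0} and |A| = δ+1, elements c_x ∈ F_p^*, and κ ≠ 0, such that

$$\sum_{x\in A}\frac{c_x}{X-x}=\frac{\kappa}{\sigma(X)},\qquad \sigma=\prod_{x\in A}(X-x).\tag{6}$$

Indeed, expanding at infinity gives Σ c_x x^j = 0 for 1 ≤ j < δ. Deleting the point 0 leaves a codeword of weight δ.

We fix at most five points of A besides 0, and let the others be the roots of a polynomial in a linear family. The fixed points are chosen so that the arithmetic and geometric Galois groups of the family agree.

### Step 1. The fixed points

For a finite set Y ⊂ K and integers c_y ∈ {1,…,p−1}, put

$$S=\prod_{y\in Y}(X-y),\qquad P=\prod_{y\in Y}(X-y)^{p-c_y},\qquad \mathcal DF=SF'+SF\sum_{y\in Y}\frac{c_y}{X-y}.$$

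The operator 𝒟 is linear over K[X^p], and 𝒟P = 0. We construct Y, (c_y) and F₀ ∈ K[X] such that:

1. 𝒟F₀ = 1 and deg F₀ < deg P + p;
2. |Y| ≤ 5, |Y| + deg P ≤ 5p, and |Y| + deg P ≡ δ+1 mod p;
3. if p is odd, then (−1)^{δ(δ+1)/2} Π c_y is a square in F_p.

*Case p = 2.* Take Y = ∅ and F₀ = X.

*Case p = 3, δ ≡ 2 mod 3.* Take Y = F₃ and all c_y ≡ ε, where ε = ±1. Then 𝒟1 = −ε, so we can take F₀ constant. We have deg P ∈ {3,6} and Π c_y ≡ ε. Choose ε to satisfy condition 3.

*Case p = 3, δ ≡ 1 mod 3.* A two-dimensional F₃-subspace of K is the set of roots of some X⁹+αX³+βX with β ≠ 0. The squares of its nonzero elements are four distinct roots of R = X⁴+αX+β.

Let Y consist of these roots, with c_y ≡ ε, and of 0, with c₀ ≡ −ε. Then 𝒟1 = ε(XR′−R) = −εβ, so again F₀ can be constant. We have deg P ∈ {6,9} and Π c_y ≡ −ε. Choose ε to satisfy condition 3.

*Case p ≥ 5.* Take a, b ∈ {1,…,p−1} with a+b ≡ δ mod p. Put φ = X^a(X−1)^b and z = a/δ ∈ F_p∖{0,1}. Then

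$$\frac{\varphi'}{\varphi}=\frac{\delta(X-z)}{X(X-1)},$$

so φ−φ(z) = (X−z)²R for a polynomial R. Computing the logarithmic derivative of (X−z)²R/φ = 1−φ(z)/φ in two ways gives

$$\frac{R'}R+\frac2{X-z}-\frac aX-\frac b{X-1}=\frac{\delta\varphi(z)}{X(X-1)(X-z)R}.$$

Take Y = {0,1,z}, (c₀,c₁,c_z) = (p−a, p−b, 2) and F₀ = R/(δφ(z)). Then |Y| + deg P = a+b+p+1, and conditions 1 and 2 hold.

We have Π c_y ≡ 2ab. The ratio a/b can be any element of F_p∖{0,−1}, and this set contains both a square and a nonsquare. So condition 3 can be met.

*Normalization.* Conditions 1–3 are preserved by translating X. Expand the indicator function of H in multiplicative characters. Weil's bound shows that the number of t ∈ K with Y+t ⊂ H is at least

$$(Q-5)/\lambda^5-4\sqrt Q-5>0.$$

So we may assume Y ⊂ H. Then P(0) ≠ 0. After subtracting a constant multiple of P from F₀, we may also assume F₀(0) = 0.

### Step 2. The family

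Put κ = (−1)^δ and k = (δ+1−|Y|−deg P)/p − 1. By condition 2 and δ ≥ 11p, k is an integer and k ≥ 6. For g(X) = X^k + g_{k−1}X^{k−1} + ⋯ + g₀, with coefficients in any extension of K, define f by

$$Xf=\kappa F_0+X^pP\,g(X^p).\tag{7}$$

Then f is monic of degree N = δ−|Y| ≥ 17. Put σ = XSf, which has degree δ+1. The identity 𝒟(Xf) = κ says that

$$\frac1X+\frac{f'}f+\sum_{y\in Y}\frac{c_y}{X-y}=\frac\kappa\sigma.\tag{8}$$

The left side has only simple poles, so σ is separable for every g. Thus (6) follows once we find g over K for which all roots of f lie in H.

Taking residues in (8) gives σ′(y) = κ/c_y for y ∈ Y, and σ′(x) = κ at every other root x. This has two consequences.

First, σ′(0) = (−1)^δ, so the nonzero roots of σ have product 1. The roots x₁,…,x_N of f therefore satisfy

$$x_1\cdots x_N=\prod_{y\in Y}y^{-1}=\eta^\lambda\quad\text{for a fixed }\eta\in K^*.\tag{9}$$

Second, since κ^{δ+1} = 1,

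$$\operatorname{disc}\sigma=(-1)^{\delta(\delta+1)/2}\prod_{y\in Y}c_y^{-1}.$$

Now disc σ = disc f · disc(XS) · Res(f,XS)², and XS splits over K. So for odd p, condition 3 shows that disc f is a square in K(g₀,…,g_{k−1}).

### Step 3. The Galois group

Let **g** = (g₀,…,g_{k−1}) be indeterminates, and let Ω be an algebraic closure of K. Let G be the Galois group of f over K(**g**), and let G₀ ⊂ G be its Galois group over Ω(**g**).

Take any j ≤ k distinct roots, say x₁,…,x_j. They avoid Y∪{0}, and (7) gives

$$g(x_i^p)=-\frac{\kappa F_0(x_i)}{x_i^pP(x_i)}\qquad(1\le i\le j).$$

This is a nonsingular Vandermonde system for g₀,…,g_{j−1}. It expresses them in terms of x₁,…,x_j, g_j,…,g_{k−1}, by rational formulas that do not depend on the chosen roots. Hence

$$\Omega(\mathbf g,x_1,\dots,x_j)=\Omega(x_1,\dots,x_j,g_j,\dots,g_{k-1}).\tag{10}$$

This field has transcendence degree k, so the k generators on the right are algebraically independent. Sending (x₁,…,x_j) to any other j-tuple of distinct roots, while fixing g_j,…,g_{k−1}, therefore defines an isomorphism over Ω(**g**). So G₀ is k-transitive, and G₀ ⊃ A_N.

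For odd p, disc f is a square, so G = G₀ = A_N.

For p = 2 we have f = 1+Xg(X²), and N is odd. Consider the separable specialization X^N + τ^{−1}X^{N−2} + 1 over Ω((τ)). Its Newton polygon shows that it has irreducible factors of degrees N−2 and 2. Since N−2 is odd, the first factor splits in the tame cyclic extension Ω((τ^{1/(N−2)})). The quadratic factor stays irreducible there.

So the Galois group of the specialization contains a transposition. That group embeds in G₀ as a permutation group, so G = G₀ = S_N.

### Step 4. Adjoining λ-th roots

Let M = Ω(**g**,x₁,…,x_N), and let r be a prime dividing λ. Note that r ≠ p. We claim that if Π x_i^{e_i} is an r-th power in M, then all the e_i are congruent modulo r.

Suppose not. Apply a suitable 3-cycle in G₀ and divide. This gives a monomial in three roots, say x₁,x₂,x₃, that is an r-th power in M and whose integer exponents are not all divisible by r.

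By (10), this monomial is not an r-th power in M₃ = Ω(**g**,x₁,x₂,x₃). So Gal(M/M₃) has a cyclic quotient of order r. But this group is A_{N−3} when p is odd. It is S_{N−3} when p = 2, in which case r is odd. Neither has such a quotient, and the claim follows.

In particular, x₁,…,x_{N−1} are independent modulo r-th powers for every prime r | λ. Choose z_i with z_i^λ = x_i for i < N. Kummer theory gives

$$[M(z_1,\dots,z_{N-1}):M]=\lambda^{N-1}.$$

Put z_N = η/(z₁⋯z_{N−1}), so that z_N^λ = x_N by (9), and write **z** = (z₁,…,z_N). The g_i are affine functions over K of the coefficients of f, so K(**z**) ⊃ K(**g**). Since G = G₀,

$$[K(\mathbf z):K(\mathbf g)]\le|G|\lambda^{N-1}=[\Omega(\mathbf z):\Omega(\mathbf g)].$$

The reverse inequality always holds. So K(**z**) is linearly disjoint from Ω over K. The affine K-variety V with generic point **z** is therefore absolutely irreducible, of dimension k.

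### Step 5. A rational point

The polynomials f in (7) form a k-dimensional affine space. Let W be the set of points (Z₁,…,Z_N) for which Π(X−Z_i^λ) belongs to that space.

The set W is defined by N−k equations of degree at most λN. It maps to the affine space with finite fibres, so dim W ≤ k. Hence V is a component of W. Bézout's inequality [9] gives

$$\deg V\le(\lambda N)^{N-k}\le\Delta:=(\lambda\delta)^\delta.$$

By hypothesis Q ≥ Δ⁵, which exceeds 2(k+1)Δ². The Cafure–Matera estimate yields

$$\#V(K)\ge Q^k\big(1-\Delta^{-1/2}-5\Delta^{-2/3}\big)>0.$$

A point of V(K) gives a member f of the family whose roots are λ-th powers in K. By Step 2 these roots are distinct, nonzero and outside Y. So (8) is an identity of the form (6), and Theorem 3 follows. ∎

**Remark 9.** A threshold of order p is necessary. Let q = p be odd, λ = p−1 and 2 ≤ δ ≤ p−1. Then d > δ for all sufficiently large primes m.

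To see this, take a codeword of weight δ with support x₁ = 1, x₂,…,x_δ. The equations Σ c_i x_i^j = 0, for 1 ≤ j < δ, have a nonsingular Jacobian in x₂,…,x_δ by Vandermonde's formula. So the support is an isolated solution of one of finitely many systems over F_p. It therefore lies in a fixed finite field independent of m.

For large prime m the support must then lie in F_p∩H. This group is trivial, because gcd(n,p−1) = gcd(m,p−1) = 1. That contradicts δ ≥ 2.

## 5. Proof of Theorem 4

**(a)** Take the identity (6) for δ₀, and write σ = Xσ₁. All λ-th roots of unity lie in F_q. So the λ-th roots of the δ₀ nonzero elements of A span an F_q-space of dimension at most δ₀. Enlarge it to a subspace U ⊂ K of dimension m−j.

Let B and L be the monic polynomials whose simple roots are the elements of U and of B(K), respectively. Both are q-linearized, deg L = q^j, and L′ is a nonzero constant. The polynomial L∘B is monic of degree Q and vanishes on K, so L∘B = X^Q−X. Then

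$$L\circ B\circ L=L^Q-L=L\circ(X^Q-X),$$

which gives B∘L = X^Q−X. Thus L maps K onto U, with fibres of size q^j.

Substitute L(X)^λ for X in (6), and multiply by the derivative of L^λ. This gives

$$\sum_{x\in A}c_x\frac{(L^\lambda-x)'}{L^\lambda-x}=\frac{\kappa\lambda L'}{L\,\sigma_1(L^\lambda)}.$$

The left side equals Σ_{y∈K} e(y)/(X−y), where

- e(y) = λc₀ if L(y) = 0;
- e(y) = c_x if L(y)^λ = x ∈ A∖{0};
- e(y) = 0 otherwise.

The support of e contains 0 and has q^j(λδ₀+1) = λδ_j+1 elements. In particular δ_j ≤ n. The denominator on the right also has degree λδ_j+1. So Σ e(y)y^i = 0 for 1 ≤ i < λδ_j.

Since L is F_q-linear, e is invariant under multiplication by λ-th roots of unity. Hence c′(y^λ) = e(y) defines a function on H of weight δ_j. For 1 ≤ i < δ_j it satisfies

$$\lambda\sum_{x\in H}c'(x)x^i=\sum_{y\in K}e(y)y^{\lambda i}=0.$$

So c′ ∈ C_{δ_j}, which proves (a).

**(b)** If δ ≤ T−1, apply Theorem 3 to δ or to δ+1.

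Otherwise put ξ_i = ((λδ+1)q^{−i}−1)/λ. Then ξ₀ = δ and ξ_{i−1} = qξ_i + (q−1)/λ. Let j ≥ 1 be least with ξ_j ≤ T−1. Since ξ_{j−1} > T−1,

$$\xi_j>(T-1)/q-1\ge 11p,\qquad \delta\ge q^{j-1}\xi_{j-1}>q^{j-1}(T-1).$$

Choose δ₀ ∈ {⌈ξ_j⌉, ⌈ξ_j⌉+1} prime to p. Then 11p ≤ δ₀ ≤ T, so δ₀ satisfies the hypotheses of Theorem 3. Also q^j < δ ≤ q^{m−T}, so j ≤ m−δ₀. Part (a) applies, and

$$0\le\delta_j-\delta=q^j(\delta_0-\xi_j)<2q^j<2q\delta/(T-1).$$

Since C_{δ_j} ⊂ C_δ, we get d(C_δ) ≤ δ_j, which proves the bound.

Finally, fix q and suppose δ → ∞ and δ/n → 0. For each fixed T > 12pq the hypotheses eventually hold. Hence d/δ → 1. ∎
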